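\documentclass[reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prb}{Problem}

\numberwithin{equation}{section}

\def\J{\mathrel{\mathscr{J}}}
\def\D{\mathrel{\mathscr{D}}}
\def\R{\mathrel{\mathscr{R}}}
\def\L{\mathrel{\mathscr{L}}}
\def\H{\mathrel{\mathscr{H}}}
\def\Rs{\mathrel{\mathscr{R}^*}}
\def\Ls{\mathrel{\mathscr{L}^*}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\Ra{\Rightarrow}
\def\ol#1{\overline{#1}}
\def\ig#1{\mathsf{IG}(#1)}
\def\pre#1#2{\langle #1 \; | \; #2 \rangle}
\def\row#1{\langle #1\rangle}

\begin{document}

\title[Subsemigroups of free idempotent generated semigroups]%
{Subsemigroups and local submonoids of free idempotent generated semigroups}
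\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every group is a maximal subgroup of a free idempotent generated semigroup $\ig{\cE}$. We extend this theorem from groups to monoids. A presentation is called seeded if every non-empty side of a relation contains a letter that absorbs the rest of it in the sense of Green's relations. We prove that every monoid with a seeded presentation on regular generators is a local submonoid of some $\ig{\cE}$, and that the subsemigroups of the semigroups $\ig{\cE}$ are exactly the subsemigroups of monoids with seeded presentations. In particular, a regular semigroup embeds in some $\ig{\cE}$ if and only if each product $ab$ is $\R$-related to $a$ or $\L$-related to $b$, and a periodic one embeds if and only if it is a chain of completely simple semigroups. As an application we solve a problem of Dandan, Dolinka and Gould: we characterise the finite biordered sets for which $\ig{\cE}$ is abundant, and show that this property is undecidable, indeed $\Pi^0_2$-complete, for finite bands. We also prove that the Sch\"utzenberger groups of the semigroups $\ig{\cE}$ with $\cE$ finite are precisely the countable recursively presented groups.
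\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $S$ be a semigroup and $E=E(S)$ its set of idempotents. Two idempotents $e,f$ form a \emph{basic pair} if one of $ef,fe$ is equal to $e$ or to $f$, and then both products are idempotent. The set $E$, together with the products of its basic pairs, is the \emph{biordered set} $\cE=\cE_S$ of $S$, introduced by Nambooripad \cite{Na}. The \emph{free idempotent generated semigroup} over $\cE$ is
$$
\ig{\cE}=\pre{\ol{e}\ \ (e\in E)}{\ol{e}\,\ol{f}=\ol{ef}\ \text{ for all basic pairs } e,f}.
$$
Easdown \cite{Ea} proved that its biordered set is again $\cE$. Every idempotent generated semigroup with biordered set $\cE$ is a quotient of it.

By a theorem of Howie \cite{Ho}, every semigroup embeds in an idempotent generated one. It is natural to ask how much of this survives for the free objects, that is, which semigroups can be found inside an $\ig{\cE}$. For groups the answer is known. It was believed for a long time that only free groups occur, until Brittenham, Margolis and Meakin \cite{BMM} found $\mathbb{Z}\times\mathbb{Z}$. Gray and Ru\v{s}kuc \cite{GR} then showed that every group is a maximal subgroup of some $\ig{\cE}$, with $\cE$ finite if the group is finitely presented. Other proofs were given in \cite{DR,GY}, and we refer to \cite{EGMR} for recent work on maximal subgroups. Beyond groups there are obstructions: Easdown, Sapir and Volkov \cite{ESV} proved that a periodic element of $\ig{\cE}$ always lies in a subgroup.

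The study of $\ig{\cE}$ as a whole was begun by Dolinka, Gray and Ru\v{s}kuc \cite{DGR}, who described its regular elements and found a finite $\cE$ with undecidable word problem. For finite $\cE$, Dandan, Dolinka and Gould \cite{YDG} described equality in $\ig{\cE}$ in terms of the maximal subgroups and certain rational subsets of their direct products. They deduced that $\ig{\cE}$ is weakly abundant, and asked when it is abundant \cite[Problem 2]{YDG}. Dolinka \cite{Do} went on to describe Green's relations, and showed that each Sch\"utzenberger group divides a maximal subgroup.

These results on the global structure begin with $\cE$ and analyse $\ig{\cE}$. Our aim is the opposite one: to prescribe a monoid, with its regular and non-regular parts, and to find it inside a free idempotent generated semigroup. Suppose that $p=p_1xp_2$ is a word over the generators of a monoid $M$. Extending a term of \cite{YDG}, we call the letter $x$ a \emph{seed} of $p$ if $p_1x\L x\R xp_2$ in $M$. A presentation of $M$ is \emph{seeded} if each side of each relation is empty or has a seed. Monoid presentations of groups are seeded, and so is the presentation of $\ig{\cE}$ itself. We show that this is the only feature of the latter presentation that restricts the subsemigroups.
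\begin{itemize}
\item After the preliminaries in Sect.\ 2, we construct in Sect.\ 3 an explicit semigroup $T$ from any seeded presentation of a monoid $M$ on regular generators. It has $M$ as a local submonoid.
\item Our main result, \textbf{Theorem \ref{thm:main}} in Sect.\ 4, states that $T$ is the free idempotent generated semigroup over its own biordered set $\cE$. Thus $M\cong\ol{e}\,\ig{\cE}\,\ol{e}$ for some $e$. If the presentation is finite and $M$ has finitely many idempotents then $\cE$ is finite. When $M$ is a group we recover the Gray--Ru\v{s}kuc theorem.
\item In Sect.\ 5 we prove \textbf{Theorem \ref{thm:embed}}: a semigroup embeds in some $\ig{\cE}$ if and only if it embeds in a monoid with a seeded presentation. This covers all special monoids and all left or right cancellative semigroups. For arbitrary semigroups the criterion refers to an oversemigroup. For semigroups in which each element has a regular power, \textbf{Theorem \ref{thm:regular}} makes it intrinsic: such a semigroup embeds if and only if it is regular and satisfies
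\begin{equation}\label{star}
ab\R a\quad\text{or}\quad ab\L b\qquad\text{for all }a,b.
\end{equation}
This determines the regular, inverse, periodic and finite subsemigroups of free idempotent generated semigroups (\textbf{Corollary \ref{cor:periodic}}).
\end{itemize}

Theorem \ref{thm:main} identifies the whole of $\ig{\cE}$, so it can also be used to study global properties. We give two applications.
\begin{itemize}
\item In Sect.\ 6 we solve \cite[Problem 2]{YDG}. \textbf{Theorem \ref{thm:criterion}} characterises the finite $\cE$ for which $\ig{\cE}$ is abundant, by one combinatorial and one group-theoretical condition. \textbf{Theorem \ref{thm:pi2}} shows that no effective characterisation exists: the property is $\Pi^0_2$-complete for biordered sets of finite bands. Earlier, Dandan and Gould \cite{YG} had proved that $\ig{\cE}$ is abundant over semilattices, but not over all finite normal bands.
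\item In Sect.\ 7 we prove \textbf{Theorem \ref{thm:schutz}}: the Sch\"utzenberger groups of the semigroups $\ig{\cE}$ with $\cE$ finite are exactly the countable recursively presented groups, and a single finite band produces all of them. A similar description of the maximal subgroups of finitely presented special inverse monoids is due to Gray and Kambites \cite{GK}.
\end{itemize}

Several ingredients have precedents. Rees matrix semigroups over monoids were used by Pastijn \cite{Pa} to embed semigroups in idempotent generated ones. The idea of imposing relations by letting a small band act on the rows and columns of an ideal comes from \cite{GR,DR}. The monoids in Sect.\ 6 and 7 have two incomparable groups below a common third, in the spirit of the undecidability example of \cite{DGR}.

\section{Preliminaries}
\label{sec:prelim}

\subsection*{Basics of semigroup theory}

We follow \cite{HoBook} for Green's relations and other standard notions. We often use that $\R$ is a left congruence and $\L$ a right congruence. If $a\R b$ and $xa=ya$ then $xb=yb$, and dually. A \emph{local submonoid} of $S$ is a subsemigroup $eSe$ with $e\in E(S)$.

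We write $a\Rs b$ if $xa=ya\Leftrightarrow xb=yb$ for all $x,y\in S^1$. This is a left congruence containing $\R$, and $\Ls$ is defined dually. The semigroup $S$ is \emph{abundant} if every $\Rs$-class and every $\Ls$-class contains an idempotent \cite{Fo}. Local submonoids inherit regularity and abundance. For the latter, if $a\in eSe$ and $a\Rs p$ with $p$ idempotent, then $ep=p$, so $pe$ is an idempotent of $eSe$ that is $\R$-related to $p$.

\subsection*{Seeds}

Call a product $ab$ \emph{absorbing} if $ab\R a$ or $ab\L b$. Generators of a monoid are treated as symbols, and different generators may represent the same element. If $x$ is a seed of $p=p_1xp_2$, then $xp'\R x$ for every prefix $p'$ of $p_2$, and $p''xp_2\L xp_2$ for every suffix $p''$ of $p_1$. This gives the following.

\begin{lem}\label{lem:build}
A word with a seed $x$ can be built from $x$ by adding one letter at a time, in such a way that every step is an absorbing product. In particular, its value is $\D$-related to $x$.
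\end{lem}

For a basic pair we have $\ol{e}\,\ol{f}\,\ol{e}=\ol{e}$ or $\ol{f}\,\ol{e}\,\ol{f}=\ol{f}$. So the defining presentation of $\ig{\cE}$, read as a monoid presentation, is seeded, and its generators are regular.

\subsection*{Properties of $\ig{\cE}$}

Let $T$ be any semigroup with idempotents $E$ and biordered set $\cE$. Put $F=\ig{\cE}$, and let $\varphi:F\to T$ be the homomorphism with $\varphi(\ol{e})=e$. By \cite{Ea}, the idempotents of $F$ are exactly the elements $\ol{e}$. Hence
\begin{equation}\label{easdown}
\text{an idempotent of } F \text{ is determined by its image under } \varphi.
\end{equation}
The next lemma is essentially contained in \cite[Section 2]{DGR}.

\begin{lem}\label{lem:lift}
Let $s,t$ be regular elements of $F$. The following statements and their duals hold.
\begin{itemize}
\item[(i)] If $e\in E$ and $e\varphi(s)=\varphi(s)$, then $\ol{e}s=s$. If $\varphi(s)\R\varphi(t)$, then $s\R t$.
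\item[(ii)] If $\varphi(s)\varphi(t)\R\varphi(s)$, then $st\R s$, and so $st$ is regular.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $s\R\ol{f}$, so that $\varphi(s)\R f$. Then $e\varphi(s)=\varphi(s)$ gives $ef=f$, hence $\ol{e}\,\ol{f}=\ol{f}$ and $\ol{e}s=s$. For the second assertion, apply this with $\ol{e}\R t$ to get $s\in tF^1$, and use symmetry.

(ii) Let $s\L\ol{e}$ and $t\R\ol{f}$. The hypothesis gives $efn=e$ for some $n\in T^1$. Then $h=fne$ is an idempotent with $fh=h$ and $eh=e$. Hence $s\ol{f}\,\ol{h}=s\ol{h}=s\ol{e}\,\ol{h}=s$, and $\ol{f}\in tF^1$.
\end{proof}

For arbitrary $\cE$, a word over the generators represents a regular element of $F$ if and only if it has a seed \cite[Theorem 3.6]{DGR}; see also \cite[Lemma 3]{ESV}. We use this in the following form.

\begin{lem}\label{lem:seed}
If $a_1,\dots,a_n\in F$ and $a_1\cdots a_n$ is regular, then for some $k$ we have $a_1\cdots a_k\L a_k\R a_k\cdots a_n$. In particular, a regular product $ab$ in $F$ is absorbing.
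\end{lem}

\begin{proof}
Write each $a_i$ as a word, and suppose that a seed $\ol{e}$ of the concatenation lies in $a_k=v\ol{e}w$. Then $a_1\cdots a_{k-1}v\ol{e}\L\ol{e}\L v\ol{e}$. Multiplying on the right by $w$ gives $a_1\cdots a_k\L a_k$. The other relation is dual.
\end{proof}

A sequence of regular elements of $F$ is \emph{irreducible} if no product of two or more consecutive terms is regular. By Lemma \ref{lem:seed} it is enough to check this for two consecutive terms. Every element is the product of an irreducible sequence, as we see by repeatedly merging terms. The following results are needed only in Sect.\ 6. They are Theorems 3.4, 3.5 and 5.2 and Proposition 4.1 of \cite{YDG}, in the form explained in Sect.\ 4 of that paper.

\begin{thm}\label{thm:YDG}
Let $\cE$ be finite.
\begin{itemize}
\item[(i)] If irreducible sequences $(a_1,\dots,a_m)$ and $(b_1,\dots,b_n)$ have equal products, then $m=n$, $a_1\R b_1$ and $a_m\L b_m$.
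\item[(ii)] Two such sequences are joined by a finite chain of irreducible sequences, in which each step replaces two adjacent terms $(a\ol{e},b)$ by $(a,\ol{e}b)$, or conversely. Here $a\ol{e}\R a$ and $\ol{e}b\L b$.
\item[(iii)] Write the elements of each regular $\D$-class $D$ as Rees matrix triples $(i,g,\lambda)$, where $i$ is the $\R$-class, $\lambda$ is the $\L$-class, and $g$ lies in the maximal subgroup $G_D$. Each $f\in E$ induces a computable partial map $\tau_f$ on the $\L$-classes of $D$. The class $\lambda\tau_f$ is defined if and only if $x\ol{f}\R x$ for $x\in\lambda$, and it is then the $\L$-class of $x\ol{f}$.
\item[(iv)] For regular $\D$-classes $D,D'$ there are computable rational subsets $\rho(\lambda,j;\mu,k)$ of the direct product of $G_D$ and the dual of $G_{D'}$ with the following property. For irreducible pairs in $D\times D'$,
$$(i,g,\lambda)(j,g',\nu)=(i',h,\mu)(k,h',\nu')$$
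holds if and only if $i=i'$, $\nu=\nu'$ and $(g^{-1}h,h'(g')^{-1})\in\rho(\lambda,j;\mu,k)$.
\end{itemize}
\end{thm}

\section{The semigroup of a seeded presentation}
\label{sec:constr}

Throughout this section and the next, $M$ is a monoid with a fixed seeded presentation on a set $X$ of regular generators. We add a symbol $1$ to $X$, representing the identity. For each $x\in X$ we fix an idempotent $x^*\L x$, with $1^*=1$.

\subsection*{Loops}

Let $p=p'$ be a defining relation. Its two sides represent a regular element, by Lemma \ref{lem:build}. So we may fix a word $z$ such that $pz$ represents an idempotent $\R$-related to $p$. The non-empty words among the $pz$ and $p'z$ so obtained are called \emph{loops}.

Let $\omega=g_k\cdots g_2g_1$ be a loop, with $g_t\in X$, and let $e$ be the idempotent it represents. Put
$$
s_0=e,\qquad s_t=g_ts_{t-1},\qquad f_t=g_t^*\qquad(1\leq t\leq k).
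$$
Then $s_k=e$, so every $s_t$ is $\L$-related to $e$. Also $f_ts_{t-1}\L s_t$.

\subsection*{Columns and rows}

The set of \emph{columns} is a disjoint union $J=A\cup B$. It contains two distinguished symbols $a_0\in A$ and $b_0\in B$. In addition, each loop $\omega$ of length $k$ has its own columns
$$
a_t\in A,\qquad b_t,\,b_t'\in B\qquad(1\leq t\leq k),
$$
where we suppress $\omega$ from the notation. We say that $b_t$ and $b'_t$ are \emph{linked by} the idempotent $f_t$. Each column is linked to at most one other, and $b_0$ to none.

A pair $(a,b)\in A\times B$ is \emph{special} for $\omega$, and is given a \emph{label} in $X$, in the following cases:
\begin{itemize}
\item[(S1)] the pairs $(a_t,b_t')$, with label $g_t$;
\item[(S2)] the pairs $(a_t,b_{t+1})$, where $b_{k+1}$ means $b_1$, with label $1$;
\item[(S3)] the pairs $(a,b_1)$ and $(a_k,b)$, where $a$ and $b$ are not columns of $\omega$, with label $1$.
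\end{itemize}

Next we define a set $Q$ of symbols called \emph{rows}. Each row $q$ has a \emph{type} $e_q\in E(M)$ and \emph{entries} $q_j\in M$ for $j\in J$. There are three kinds of rows.
\begin{itemize}
\item For $x\in X$, a row $\row{x}$ of type $x^*$, with entry $x$ in all columns of $A$ and $x^*$ in all columns of $B$. We write $\Delta=\row{1}$.
\item For each loop $\omega$, a row $\omega$ of type $e$, with entries
$$
\omega_{a_t}=s_t,\qquad \omega_{b_t}=s_{t-1},\qquad \omega_{b_t'}=f_ts_{t-1}
$$
in its own columns, and entry $e$ elsewhere.
\item For each loop $\omega$ and each $(a,b)\in A\times B$ that is not special for $\omega$, a row $\omega^{ab}$ of type $e$, with entry $\omega_a$ in all columns of $A$ and $\omega_b$ in all columns of $B$.
\end{itemize}
Rows of the first and third kinds are called \emph{flat}. By inspection, $q_j\L e_q$ for all $q$ and $j$, and
\begin{align}
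&fq_b=fq_{b'} &&\text{if } b,b' \text{ are linked by } f, \label{linked}\\
&\omega_a=x\omega_b \text{ and } \omega_b=x^*\omega_b &&\text{if } (a,b) \text{ is special for } \omega \text{ with label } x. \label{special}
\end{align}

Let $Y$ be the set of formal products $qm$ with $q\in Q$ and $m\in e_qM$. We abbreviate $qe_q$ to $q$. The monoid $M$ acts on $Y$ by $(qm)n=q(mn)$. The entries of $y=qm$ are $y_j=q_jm$, and they are all $\L$-related to $m$. Therefore, for any $j\in J$ and $n,n'\in M$,
\begin{equation}\label{faithful}
yn=yn'\quad\Leftrightarrow\quad y_jn=y_jn'.
\end{equation}

\subsection*{The semigroup $T$}

Let $Z=\{\alpha_{ab}:\ a\in A,\ b\in B\}$ be a right zero semigroup, so that $\beta\alpha=\alpha$ in $Z$. It acts on the right of $J$: the element $\alpha_{ab}$ sends all of $A$ to $a$ and all of $B$ to $b$. It acts on the left of $Y$ by $\alpha(qm)=qm$ for flat $q$, and
$$
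\alpha_{ab}(\omega m)=
\begin{cases}
\row{x}(\omega_bm) & \text{if } (a,b) \text{ is special for } \omega \text{ with label } x,\\
\omega^{ab}m & \text{otherwise.}
\end{cases}
$$
Using \eqref{special}, for all $\alpha,\beta\in Z$, $y\in Y$, $n\in M$ and $j\in J$ we have
\begin{equation}\label{actions}
(\alpha y)_j=y_{j\alpha},\qquad \alpha(yn)=(\alpha y)n,\qquad \beta(\alpha y)=\alpha y,\qquad (j\beta)\alpha=j\alpha .
\end{equation}

Let $K$ be obtained from $Y\times J$ by identifying $(y,b)$ with $(y,b')$ whenever $b,b'$ are linked by $f$ and $yf=y$. On the disjoint union $T=K\cup Z$ we extend the multiplication of $Z$ by
$$
(y,j)(z,k)=(yz_j,k),\qquad \alpha(y,j)=(\alpha y,j),\qquad (y,j)\alpha=(y,j\alpha).
$$
These rules respect the identification. Indeed, let $b,b'$ be linked by $f$, with $yf=y$. Then $yz_b=yfz_b=yfz_{b'}=yz_{b'}$ by \eqref{linked}, and $b\alpha=b'\alpha$. Also, $zy_j$ and $\alpha y$ are again fixed by $f$. Associativity follows from \eqref{actions} and $(zn)_j=z_jn$. Thus $T$ is a semigroup with ideal $K$.

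By \eqref{faithful}, an element $(y,j)$ is idempotent if and only if $y_j$ is. We also have
\begin{equation}\label{green}
(y,j)\R(y,k)\ \text{ for all } j,k;\qquad (qm,j)\L(q'm',j)\ \text{ if } m\L m'.
\end{equation}
For the first relation, multiply on the right by $(\Delta,k)$. For the second, choose $n\in e_qM$ with $m=nq'_{b_0}m'$; then $(qm,j)=(qn,b_0)(q'm',j)$. Both arguments are symmetric.

\begin{pro}\label{pro:T}
Let $\varepsilon=(\Delta,b_0)$.
\begin{itemize}
\item[(i)] The map $m\mapsto(\Delta m,b_0)$ is an isomorphism from $M$ onto $\varepsilon T\varepsilon$.
\item[(ii)] $T$ is regular if and only if $M$ is, and abundant if and only if $M$ is.
\item[(iii)] Suppose that the presentation is finite. If $E(M)$ is finite then so is $E(T)$, and if $M$ is finite then so is $T$.
\end{itemize}
\end{pro}

\begin{proof}
(i) This follows from $\varepsilon(y,j)\varepsilon=(\Delta y_{b_0},b_0)$ and $\varepsilon\alpha\varepsilon=\varepsilon$.

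(ii) Both properties pass from $T$ to $M$ by (i). For the converse, note that $(qm,j)\L(\Delta m,j)\R(\Delta m,b_0)$ by \eqref{green}. So $(qm,j)$ is regular whenever $m$ is, and this settles regularity.

Now let $M$ be abundant, and consider $(qm,j)\in K$. Let $m\Rs p$ with $p\in E(M)$. Then $e_qp=p$. For each $t\in T^1$ there are $q'\in Q$ and $\mu\in M$ such that $t(qn,j)=(q'(\mu n),j)$ for all $n\in e_qM$. Since $\mu m=\mu'm\Leftrightarrow\mu p=\mu'p$, it follows that $(qm,j)\Rs(qp,j)$. The latter element is regular, so it is $\R$-related to an idempotent.

Similarly, for each $t\in T^1$ there are $\nu\in M$ and $k\in J$ such that $(y,j)t=(y\nu,k)$ for all $y\in Y$. An equality $(qm\nu,k)=(qm\nu',k')$ means that $m\nu=m\nu'$, and that either $k=k'$, or $k,k'$ are linked by some $f$ with $m\nu f=m\nu$. This depends only on the $\Ls$-class of $m$, and not on $q$. So if $m\Ls p'$ with $p'\in E(M)$, then $(qm,j)$ is $\Ls$-related to the idempotent $(\Delta p',j)$.

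(iii) The sets $J$, $Q$ and $Z$ are finite. An idempotent $(qm,j)$ is determined by $q$, $j$ and the idempotent $q_jm$, because $m=e_qm$ and $e_q\in Mq_j$.
\end{proof}

\section{The realisation theorem}
\label{sec:free}

Let $\cE$ be the biordered set of $T$, let $F=\ig{\cE}$, and let $\varphi:F\to T$ be the natural homomorphism. We shall construct an inverse of $\varphi$.

For an idempotent $(y,j)\in K$ we write $[y,j]$ for the corresponding generator of $F$. Put
$$
c_j=[\Delta,j]\quad(j\in J),\qquad c_0=c_{b_0},\qquad \widehat{e}=[\Delta e,b_0]\quad(e\in E(M)).
$$
The following are defining relations of $F$:
\begin{equation}\label{basic}
c_jc_k=c_k,\qquad c_j\ol{\alpha}=c_{j\alpha},\qquad [\Delta e,j]c_k=[\Delta e,k],\qquad c_j[y,j]=[\Delta y_j,j].
\end{equation}
Indeed, in the first three the right factor is a left identity in $T$ for the left factor, and in the last one $(y,j)(\Delta,j)=(y,j)$. The third relation and the identification in $K$ give
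\begin{equation}\label{linkF}
\widehat{f}c_b=\widehat{f}c_{b'}\qquad\text{if } b,b' \text{ are linked by } f.
\end{equation}
By \eqref{green} and Lemma \ref{lem:lift}(ii), if $s\in F$ is regular and $\varphi(s)\in K$, then $c_js$, $\ol{\alpha}s$ and $sc_j$ are all regular.

For each row $q$ we define $r_q\in F$ by
$$
r_{\row{x}}=[\row{x},b_0],\qquad r_\omega=[\omega,b_1]c_0,\qquad r_{\omega^{ab}}=\ol{\alpha_{ab}}\,r_\omega ,
$$
where $b_1$ is the column of that name belonging to $\omega$. Each $r_q$ is regular, $\varphi(r_q)=(q,b_0)$, and $r_qc_0=r_q$. For $x\in X$ put
$$
u(x)=c_{a_0}r_{\row{x}}.
$$
This is a regular element of the monoid $c_0Fc_0$, with image $(\Delta x,b_0)$, and $u(1)=c_0$. We extend $u$ to a monoid homomorphism from the free monoid on $X$ to $c_0Fc_0$.

\begin{lem}\label{lem:special}
\begin{itemize}
\item[(i)] We have $c_jr_{\row{x}}=u(x)$ for $j\in A$, and $c_jr_{\row{x}}=\widehat{x^*}$ for $j\in B$.
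\item[(ii)] If $(a,b)$ is special for $\omega$ with label $x$, then
$$
\ol{\alpha_{ab}}\,r_\omega=r_{\row{x}}c_br_\omega\qquad\text{and}\qquad c_ar_\omega=u(x)c_br_\omega .
$$
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\alpha=\alpha_{a_0b_0}$. Since $\row{x}$ is flat, $\ol{\alpha}r_{\row{x}}=r_{\row{x}}$. So $c_jr_{\row{x}}=c_{j\alpha}r_{\row{x}}$ by \eqref{basic}. This is $u(x)$ if $j\in A$, and $c_0[\row{x},b_0]=\widehat{x^*}$ if $j\in B$.

(ii) Let $\alpha=\alpha_{ab}$. The element $s=\ol{\alpha}r_\omega$ is regular. Its image $(\row{x}\omega_b,b_0)$ is fixed under left multiplication by the idempotent $(\row{x},b_0)$. By Lemma \ref{lem:lift}(i),
$$
s=r_{\row{x}}s=r_{\row{x}}c_0\ol{\alpha}r_\omega=r_{\row{x}}c_br_\omega .
$$
Now multiply on the left by $c_a$, and use $c_a\ol{\alpha}=c_a$ and part (i).
\end{proof}

\begin{lem}\label{lem:loop}
Let $\omega=g_k\cdots g_1$ be a loop representing $e$, and put $v_j=c_jr_\omega$. Then for $1\leq t\leq k$,
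$$
v_{b_t}=u(g_{t-1}\cdots g_1)\widehat{e},\qquad v_{b_t'}=\widehat{f_t}v_{b_t},\qquad v_{a_t}=u(g_t\cdots g_1)\widehat{e},
$$
and $v_j=\widehat{e}$ for all other $j$. Moreover, $u(\omega)\widehat{e}=\widehat{e}$.
\end{lem}

\begin{proof}
By \eqref{basic}, $v_{b_1}=[\Delta e,b_1]c_0=\widehat{e}$. The element $v_{b_t'}$ is regular, with image $(\Delta f_ts_{t-1},b_0)$. So Lemma \ref{lem:lift}(i) and \eqref{linkF} give
$$
v_{b_t'}=\widehat{f_t}v_{b_t'}=\widehat{f_t}c_{b_t'}r_\omega=\widehat{f_t}c_{b_t}r_\omega=\widehat{f_t}v_{b_t}.
$$
Also $u(g_t)\widehat{f_t}=u(g_t)$, by the dual of Lemma \ref{lem:lift}(i). Applying Lemma \ref{lem:special}(ii) to the pairs (S1) and (S2), we obtain
$$
v_{a_t}=u(g_t)v_{b_t'}=u(g_t)v_{b_t},\qquad v_{b_{t+1}}=v_{a_t}.
$$
The displayed formulae follow by induction on $t$. For $t=k$ we get $u(\omega)\widehat{e}=v_{a_k}=v_{b_1}=\widehat{e}$. The pairs (S3) account for the remaining columns.
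\end{proof}

\begin{pro}\label{pro:xi}
There is a monoid homomorphism $\xi:M\to c_0Fc_0$ such that $\xi(x)=u(x)$ for all $x\in X$. It satisfies $\varphi(\xi(m))=(\Delta m,b_0)$ and $\xi(e)=\widehat{e}$ for $m\in M$ and $e\in E(M)$, and
\begin{equation}\label{entries}
c_jr_q=\xi(q_j)\qquad(q\in Q,\ j\in J).
\end{equation}
\end{pro}

\begin{proof}
Let $p=p'$ be a defining relation of $M$. Let $z$ be the word chosen for it, and $e$ the idempotent represented by $pz$. Each of $p,p'$ is empty or has a seed. As the elements $u(x)$ are regular, Lemmas \ref{lem:build} and \ref{lem:lift}(ii) show that $u(p)$ and $u(p')$ are regular. They have the same image under $\varphi$, and $p\R e$ in $M$. So by Lemma \ref{lem:lift}(i),
$$
u(p')\L u(p)\R\widehat{e}.
$$
By Lemma \ref{lem:loop} we have $u(pz)\widehat{e}=\widehat{e}=u(p'z)\widehat{e}$; for an empty word this is trivial. Write $u(p)=\widehat{e}t$ with $t\in F^1$, and put $w=u(z)\widehat{e}t$. Then
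$$
u(p)w=u(p)\qquad\text{and}\qquad u(p')w=u(p).
$$
Since $u(p')\L u(p)$, the first equality implies $u(p')w=u(p')$. Hence $u(p)=u(p')$, and $\xi$ exists.

The formula for $\varphi(\xi(m))$ holds for generators, and so for all $m$. Then $\xi(e)=\widehat{e}$ by \eqref{easdown}. Now \eqref{entries} is Lemma \ref{lem:special}(i) for $q=\row{x}$, and Lemma \ref{lem:loop} for $q=\omega$. For $q=\omega^{ab}$ it follows from $c_j\ol{\alpha_{ab}}\,r_\omega=c_{j\alpha_{ab}}r_\omega$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
Let $M$ be a monoid with a seeded presentation on regular generators, let $T$ be the semigroup constructed from it, and let $\cE$ be the biordered set of $T$. Then $\ig{\cE}\cong T$. Consequently:
\begin{itemize}
\item[(i)] $M$ is isomorphic to a local submonoid of $\ig{\cE}$;
\item[(ii)] $\ig{\cE}$ is regular if and only if $M$ is, and abundant if and only if $M$ is;
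\item[(iii)] if the presentation and $E(M)$ are finite then $\cE$ is finite, and if in addition $M$ is finite then so is $\ig{\cE}$.
\end{itemize}
\end{thm}

\begin{proof}
Define $\kappa:T\to F$ by
$$
\kappa(qm,j)=r_q\xi(m)c_j,\qquad \kappa(\alpha)=\ol{\alpha}.
$$
If $b,b'$ are linked by $f$ and $mf=m$, then $\xi(m)=\xi(m)\widehat{f}$. So $\kappa$ is well defined by \eqref{linkF}. Also $\varphi(\kappa(t))=t$ for all $t\in T$, so $\kappa$ is injective.

We check that $\kappa$ is a homomorphism. By \eqref{entries},
$$
\kappa(qm,j)\kappa(q'm',k)=r_q\xi(mq'_jm')c_k=\kappa\bigl((qm,j)(q'm',k)\bigr).
$$
By \eqref{basic}, $\kappa(qm,j)\ol{\alpha}=\kappa(qm,j\alpha)$, and $\ol{\beta}\,\ol{\alpha}=\ol{\alpha}$ is a defining relation. It remains to show that $\ol{\alpha}\kappa(qm,j)=\kappa(\alpha(qm),j)$ for $\alpha=\alpha_{ab}$. There are three cases.
\begin{itemize}
\item If $q$ is flat, then $\ol{\alpha}r_q=r_q$ by Lemma \ref{lem:lift}(i).
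\item If $q=\omega$ and $(a,b)$ is not special for $\omega$, then $\ol{\alpha}r_\omega=r_{\omega^{ab}}$ by definition.
\item If $q=\omega$ and $(a,b)$ is special with label $x$, then $\ol{\alpha}r_\omega=r_{\row{x}}\xi(\omega_b)$ by Lemma \ref{lem:special}(ii) and \eqref{entries}.
\end{itemize}
In each case this agrees with the definition of $\alpha(qm)$.

Finally, if $t\in T$ is idempotent, then $\kappa(t)$ is an idempotent of $F$ with image $t$. So $\kappa(t)=\ol{t}$ by \eqref{easdown}. The image of $\kappa$ thus contains all the generators of $F$, and $\kappa$ is an isomorphism. Statements (i)--(iii) follow from Proposition \ref{pro:T}.
\end{proof}

\begin{rmk}
When the presentation and $E(M)$ are finite, the word problems of $M$ and $\ig{\cE}$ are Turing equivalent. Indeed, a product of generators of $T$ can be evaluated as an element of $Z$ or as $(qm,j)$ with $m$ given by a word, and equality of such elements reduces to equalities in $M$.
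\end{rmk}

\section{Subsemigroups of free idempotent generated semigroups}
\label{sec:sub}

For embeddings alone, the generators need not be regular, and the relations need only be seeded in a larger monoid.

\begin{pro}\label{pro:potential}
Let $M$ be a submonoid of a monoid $U$. Suppose that $M$ has a presentation in which each side of each relation is empty or has a seed in $U$. Then $M$ embeds in a free idempotent generated semigroup.
\end{pro}

\begin{proof}
Seeds remain seeds in larger monoids, and full transformation monoids are regular. So we may assume that $U$ is regular. Let $\widetilde{U}$ be the monoid with generators $[a]$ for $a\in U$, and relations $[1]=1$ and $[a][b]=[ab]$ for all absorbing products $ab$ in $U$.

If $ab\R a$ in $U$, choose $t$ with $abt=a$. The product $(ab)t$ is absorbing, so $[a][b][t]=[a]$, and $[a]$ is a seed of $[a][b]$ in $\widetilde{U}$. The case $ab\L b$ is dual. If $aa'a=a$, then $aa'$ and $(aa')a$ are absorbing products, so $[a][a'][a]=[a]$. Thus the presentation of $\widetilde{U}$ is seeded and its generators are regular. By Theorem \ref{thm:main}, $\widetilde{U}$ embeds in some $\ig{\cE}$.

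By Lemma \ref{lem:build}, if a word $x_1\cdots x_n$ has a seed in $U$, then $[x_1]\cdots[x_n]=[x_1\cdots x_n]$. Hence $x\mapsto[x]$ defines a homomorphism $M\to\widetilde{U}$. Its composite with the evaluation map $\widetilde{U}\to U$ is the inclusion of $M$, so it is injective.
\end{proof}

\begin{thm}\label{thm:embed}
A semigroup embeds in a free idempotent generated semigroup if and only if it embeds in a monoid with a seeded presentation. In particular, the following all embed:
\begin{itemize}
\item[(i)] semigroups satisfying \eqref{star};
\item[(ii)] special monoids, that is, monoids defined by relations of the form $w=1$;
\item[(iii)] left cancellative semigroups and right cancellative semigroups.
\end{itemize}
\end{thm}

\begin{proof}
The presentation of $\ig{\cE}$ is seeded, which gives one implication. The other is Proposition \ref{pro:potential} with $U=M$.

In case (i) the multiplication table is a seeded presentation of the semigroup with an identity adjoined. In case (ii) the first letter of $w$ is a seed. For (iii), by duality let $S$ be right cancellative. Let $M$ be $S$ with a new identity adjoined, acting on itself by right translations, and let $U$ be the full transformation monoid on $M$. For $a,b\in S$ the translations by $ab$ and $a$ have the same kernel, so $ab\R a$ in $U$. Now apply Proposition \ref{pro:potential} to the multiplication table of $S$.
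\end{proof}

A semigroup is \emph{eventually regular} if each of its elements has a regular power. This class contains all regular semigroups and all \emph{group-bound} ones, in which each element has a power in a subgroup. In particular it contains all periodic semigroups.

\begin{thm}\label{thm:regular}
The following are equivalent for an eventually regular semigroup $S$:
\begin{itemize}
\item[(1)] $S$ embeds in a free idempotent generated semigroup;
\item[(2)] $S$ is regular and satisfies \eqref{star};
\item[(3)] $S^1$ is a local submonoid of a regular free idempotent generated semigroup.
\end{itemize}
Moreover, a regular monoid is a local submonoid of $\ig{\cE}$ for some finite $\cE$ if and only if it satisfies \eqref{star}, is finitely presented, and has finitely many idempotents.
\end{thm}

\begin{proof}
(1)$\Ra$(2) Let $S$ be a subsemigroup of $F=\ig{\cE}$, and let $a\in S$. Choose $n\geq1$ and $t\in S$ with $a^nta^n=a^n$. To see that $a$ is regular in $S$ we may assume that $n\geq2$. By Lemma \ref{lem:seed}, $a^k\L a\R a^{n-k+1}$ in $F$ for some $k$. Hence $a^2\L a$ or $a^2\R a$. In the first case $a^n\L a$ in $F$, so $ata^n=a$ and $a$ is regular in $S$. The second case is dual.

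So $S$ is regular. By Lemma \ref{lem:seed}, every product $ab$ of its elements is absorbing in $F$. The relations $\R$ and $\L$ of a regular subsemigroup are restrictions of those of $F$, and \eqref{star} follows.

(2)$\Ra$(3) The multiplication table of $S^1$ is a seeded presentation on regular generators, so Theorem \ref{thm:main} applies. The implication (3)$\Ra$(1) is trivial.

For the last statement, let $M$ be a regular monoid satisfying \eqref{star}. We claim that every non-empty word over $M$ has a seed. Suppose that $p=p_1xp_2$ has the seed $x$, and let $y$ be a letter. If $py\L y$, then $y$ is a seed of $py$. Otherwise $py\R p$, and since $p\L xp_2$ we get $xp_2y\R xp_2$, so that $x$ is a seed of $py$. The claim follows by induction. So every presentation of $M$ is seeded, and Theorem \ref{thm:main}(iii) gives sufficiency.

Conversely, if $\cE$ is finite then the maximal subgroups of $\ig{\cE}$ are finitely presented \cite{GR}. A regular local submonoid therefore has finitely many $\R$- and $\L$-classes and finitely presented maximal subgroups. Such a monoid is finitely presented by \cite[Theorem 4.1]{Ru}.
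\end{proof}

\begin{cor}\label{cor:periodic}
\begin{itemize}
\item[(i)] A group-bound semigroup embeds in some $\ig{\cE}$ if and only if it is a chain of completely simple semigroups.
\item[(ii)] A finite semigroup that embeds in some $\ig{\cE}$ embeds in one which is itself finite.
\item[(iii)] An inverse semigroup embeds in some $\ig{\cE}$ if and only if its idempotents form a chain.
\end{itemize}
\end{cor}

\begin{proof}
(i) Group-bound semigroups are stable: $ab\J a$ implies $ab\R a$, and dually. So \eqref{star} holds if and only if $ab$ is always $\J$-related to $a$ or to $b$. In that case $a^2\H a$ for all $a$. The semigroup is then a union of groups, hence a semilattice of completely simple semigroups, and the semilattice is a chain. Conversely, a chain of completely simple semigroups is regular and has this property.

(ii) Apply Theorem \ref{thm:main}(iii) to the multiplication table.

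(iii) For commuting idempotents, \eqref{star} says that $ef\in\{e,f\}$. Conversely, $a^{-1}a\leq bb^{-1}$ implies $ab\R a$, and $bb^{-1}\leq a^{-1}a$ implies $ab\L b$.
\end{proof}

\section{Application I: The abundant property}
\label{sec:abundant}

\subsection*{A criterion}

Let $\cE$ be finite and $F=\ig{\cE}$. We use the notation of Theorem \ref{thm:YDG}. We also need a fact from the proof of \cite[Theorem 7.3]{YDG}, together with its dual: if $(a_1,\dots,a_m)$ is irreducible, then
\begin{equation}\label{fountain}
a_1\cdots a_m\ol{e}=a_1\cdots a_m\quad\Ra\quad a_m\ol{e}=a_m .
\end{equation}
Indeed, merging terms of $(a_1,\dots,a_m,\ol{e})$ gives an irreducible sequence whose last term lies in $F\ol{e}$, and this term is $\L$-related to $a_m$.

\begin{thm}\label{thm:criterion}
The following are equivalent for a finite biordered set $\cE$.
\begin{itemize}
\item[(1)] Every $\Rs$-class of $F=\ig{\cE}$ contains an idempotent.
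\item[(2)] Whenever $\ol{e}\,\ol{f}$ is not regular, the map $x\mapsto x\ol{f}$ is injective on the set of regular elements of $F\ol{e}$.
\item[(3)] Whenever $\ol{e}\,\ol{f}$ is not regular, and $\lambda,\mu\subseteq F\ol{e}$ are $\L$-classes of the same regular $\D$-class, we have:
\begin{itemize}
\item[(a)] if $\lambda\tau_f$ and $\mu\tau_f$ are defined and equal, then $\lambda=\mu$;
\item[(b)] if both are undefined and $(g,1)\in\rho(\lambda,j;\mu,j)$, where $j$ is the $\R$-class of $\ol{f}$, then $\lambda=\mu$ and $g=1$.
\end{itemize}
\end{itemize}
Thus $\ig{\cE}$ is abundant if and only if \textup{(3)} and its left-right dual hold.
\end{thm}

\begin{proof}
We begin with an observation. Suppose that $\ol{e}\,\ol{f}$ is not regular, and let $z\in F\ol{e}$ be regular. Then $z\ol{f}$ is not $\L$-related to $\ol{f}$, since otherwise $\ol{e}\,\ol{f}\L\ol{f}$. So by Lemma \ref{lem:seed}, either $z\ol{f}\R z$ or $z\ol{f}$ is not regular. Define the \emph{tail} of $z$ to be the sequence $(z\ol{f})$ in the first case, and $(z,\ol{f})$ in the second. It is irreducible, and its first term is $\R$-related to $z$. Its last term is $\L$-related to $\ol{f}$ exactly when it has length two.

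(2)$\Leftrightarrow$(3) Let $x,y\in F\ol{e}$ be regular, with $\L$-classes $\lambda,\mu$. If $x\ol{f}=y\ol{f}$, then their tails have the same length and $x\R y$.

Consider tails of length one. By Green's Lemma, right multiplication by $\ol{f}$ maps $\lambda$ bijectively onto $\lambda\tau_f$, and $\mu$ bijectively onto $\mu\tau_f$. So injectivity on such elements is equivalent to (a). For tails of length two, write $x=(i,h,\lambda)$ and $y=(i,hg,\mu)$. By Theorem \ref{thm:YDG}(iv), $x\ol{f}=y\ol{f}$ if and only if $(g,1)\in\rho(\lambda,j;\mu,j)$. So injectivity on these elements is equivalent to (b).

(1)$\Ra$(2) Let $\ol{e}\,\ol{f}$ be non-regular and $\Rs$-related to the idempotent $\ol{p}$. Then $\ol{e}\,\ol{p}=\ol{p}$ and $\ol{p}\,\ol{e}\,\ol{f}=\ol{e}\,\ol{f}$. The dual of \eqref{fountain} gives $\ol{p}\,\ol{e}=\ol{e}$. Thus $\ol{e}\,\ol{f}\Rs\ol{p}\R\ol{e}$, which means that $x\mapsto x\ol{f}$ is injective on all of $F\ol{e}$.

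(2)$\Ra$(1) Let $\ol{e}\,\ol{f}$ be non-regular. We first prove that $\ol{e}\,\ol{f}\Rs\ol{e}$. So let $x,y\in F\ol{e}$ satisfy $x\ol{f}=y\ol{f}$; we must show that $x=y$.

Write $x$ and $y$ as the products of irreducible sequences $(x_1,\dots,x_m)$ and $(y_1,\dots,y_n)$. By \eqref{fountain}, $x_m,y_n\in F\ol{e}$. Replacing $x_m$ and $y_n$ by their tails gives irreducible sequences for $x\ol{f}$ and $y\ol{f}$, because the regularity of $ab$ depends only on $a$ and the $\R$-class of $b$. Comparing their last terms and their lengths by Theorem \ref{thm:YDG}(i), we get $m=n$.

Join these two sequences by a chain as in Theorem \ref{thm:YDG}(ii). For a sequence in the chain, let $h\in F^1$ be the product of its first $m-1$ terms, and $t$ the product of the others. We claim that there is always a regular $z\in F\ol{e}$ with
$$
hz=x\qquad\text{and}\qquad z\ol{f}=t.
$$
At the start we take $z=x_m$. Given such a $z$, the $m$-th term $a$ of the sequence satisfies $a\R z$, by Theorem \ref{thm:YDG}(i) applied to $t$. Only steps involving the terms in positions $m-1$ and $m$ can change $h$ or $t$. These are of two kinds.
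\begin{itemize}
\item We have $h=h'\ol{g}$, and $h,t$ are replaced by $h',\ol{g}t$, where $\ol{g}a\L a$. As $a\R z$, we have $\ol{g}z\L z$. So we may replace $z$ by $\ol{g}z$.
\item We have $a=\ol{g}a'$ with $a'\L a$, and $h,a$ are replaced by $h\ol{g},a'$. Write $a'=sa$ with $s\in F^1$, so that $t$ is replaced by $st$. From $\ol{g}sa=a$ and $a\R z$ we get $\ol{g}sz=z$. So $sz\L z$, and we may replace $z$ by $sz$.
\end{itemize}
This proves the claim. At the end of the chain, $h=y_1\cdots y_{m-1}$ and $z\ol{f}=y_m\ol{f}$. By (2) we have $z=y_m$, and so $x=hz=y$.

Now let $(a,b)$ be any irreducible pair, with $a\L\ol{e}$ and $b\R\ol{f}$. Then $\ol{e}\,\ol{f}\D ab$ is not regular, so $ab\R a\ol{f}=a\ol{e}\,\ol{f}\Rs a\ol{e}=a$. Since $\Rs$ is a left congruence, the product of any irreducible sequence is $\Rs$-related to its first term. That term is regular, and (1) follows.
\end{proof}

\begin{rmk}
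Condition (3)(a) can be checked directly from $\cE$. It already fails for the full transformation monoid $\mathcal{T}_n$, acting on the right, when $n\geq3$. Let $e$ move only the point $3$ and $f$ only the point $2$, both to $1$. Then $ef$ is not absorbing, so $\ol{e}\,\ol{f}$ is not regular. The constant maps with values $1$ and $2$ give distinct idempotents of $F\ol{e}$ having the same product with $\ol{f}$.

Condition (3)(b) can be checked when all the maximal subgroups are finite, as the sets $\rho$ can then be listed. We show next that it cannot be checked in general.
\end{rmk}

\subsection*{A family of monoids}

Let $G_0,G_1,G_2$ be disjoint finitely presented groups with identities $1,e_1,e_2$, and let $\psi_i:G_0\to G_i$ $(i=1,2)$ be homomorphisms. We define a monoid $N=N(\psi_1,\psi_2)$. Its elements are a zero $0$, the elements of $G_0$, and expressions
$$
g_1\otimes\cdots\otimes g_n\qquad(n\geq1,\ g_k\in G_{i_k},\ i_k\in\{1,2\},\ i_k\neq i_{k+1}).
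$$
We call $n$ the \emph{length}. Two expressions with terms $g_k$ and $g_k'$ are equal if they have the same indices $i_k$ and there are $h_0,\dots,h_n\in G_0$ with $h_0=h_n=1$ and
\begin{equation}\label{tensor}
g_k'=\psi_{i_k}(h_{k-1})^{-1}\,g_k\,\psi_{i_k}(h_k)\qquad(1\leq k\leq n).
\end{equation}
Expressions are multiplied by concatenation, the two middle terms being multiplied together if they lie in the same group. An element of $G_0$ multiplies the first or last term through $\psi_1$ or $\psi_2$. These rules respect \eqref{tensor} and are associative.

A product of elements of lengths $m,n\geq1$ has length at least $m+n-1$. So the regular elements of $N$ are those of the four groups $G_0,G_1,G_2,\{0\}$, and each of these groups is a $\J$-class.

The monoid $N$ has a finite presentation whose generators are $e_1,e_2,0$ and the generators of the $G_i$ together with their inverses. Its relations are:
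\begin{itemize}
\item monoid relations for each $G_i$, with $e_i$ in place of the empty word when $i=1,2$;
\item $he_i=e_ih=\psi_i(h)$ for each generator $h$ of $G_0$, the right side being written as a non-empty word;
\item $x0=0x=0$ for each generator $x$.
\end{itemize}
Indeed, these relations hold in $N$, reduce each word to an element as listed above, and imply the identifications \eqref{tensor}. The generators are regular. The presentation is seeded, since every letter of a word in one group is a seed, $e_i$ is a seed of $he_i$ and $e_ih$, and $0$ is a seed of $x0$ and $0x$.

\begin{lem}\label{lem:band}
The biordered set of the semigroup $T$ constructed from this presentation is isomorphic to that of a finite band $\cB$. The multiplication table of $\cB$ can be computed from presentations of the $G_i$ and words defining the $\psi_i$.
\end{lem}

\begin{proof}
For a relation with value in some $G_i$, take $z$ to be the formal inverse of a side written in the generators of $G_i$. For a relation with value $0$, take $z$ empty. Then the loops, the columns, the links, the special pairs, and the rows with their types can all be listed without solving any word problem.

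Let $\Sigma=\{1,e_1,e_2,0\}$ be the semilattice with identity $1$ in which $e_1e_2=0$. Let $\theta:N\to\Sigma$ send each $G_i$ to its identity and all other elements to $0$. This is a homomorphism, and $\theta(q_j)=e_q$ for every row $q$.

Let $\cB$ consist of $Z$ and the triples $(q,p,j)\in Q\times\Sigma\times J$ with $p\leq e_q$. We identify $(q,p,b)$ with $(q,p,b')$ if $b,b'$ are linked by some $f\geq p$. Put
$$
(q,p,j)(q',p',k)=(q,pp',k),\qquad (q,p,j)\alpha=(q,p,j\alpha),\qquad \alpha(q,p,j)=(q^\alpha,p,j),
$$
where $q^\alpha$ is the row with $\alpha q\in q^\alpha N$. The map $\pi:T\to\cB$ that fixes $Z$ and sends $(qm,j)$ to $(q,\theta(m),j)$ is surjective and preserves products. So $\cB$ is a finite band, and it is computable.

For $p\in\Sigma$ let $H_p$ be the maximal subgroup of $N$ containing $p$. For $p\leq e_q$ the set $\{(qm,j):\ m\in H_p\}$ is a subgroup of $T$, since its multiplication is $(m,m')\mapsto m(q_jp)m'$ with $q_jp\in H_p$. These subgroups contain all the idempotents of $K$, and they correspond bijectively to the triples in $\cB$. Hence $\pi$ restricts to a bijection $E(T)\to\cB$, which preserves products of basic pairs.

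It remains to show that $\pi$ reflects basic pairs. Let $s,t\in E(T)$ with $\pi(st)=\pi(s)$. If $s\in Z$, then $t=s$. Otherwise $s=(qm,j)$ with $m\in H_p$, and $st=(qm\nu,k)$ for some $\nu$ and $k$, where $\theta(m\nu)=p$. Then $m\nu\in H_p$: for $p\neq0$ we have $\theta^{-1}(p)=H_p$, and for $p=0$ we have $m=0$. So $st$ lies in the same subgroup as $s$. Hence $s\in Tt$, that is, $st=s$. In the same way $\pi(ts)=\pi(s)$ implies $ts=s$.
\end{proof}

\begin{lem}\label{lem:N}
The monoid $N$ is abundant if and only if $\ker\psi_1=\ker\psi_2$.
\end{lem}

\begin{proof}
Suppose that the kernels differ; say $\psi_2(h)=e_2$ and $g=\psi_1(h)\neq e_1$. Put $a=e_1\otimes e_2$. Then $ga=a$. If $a\Rs p$ with $p$ idempotent, then $pa=a$ and $gp=p$. The first equality forces $p\in\{1,e_1\}$, and then the second is false.

Suppose that the kernels are equal, and let $a=g_1\otimes\cdots\otimes g_n$ with $g_1\in G_i$. We show that $a\Rs e_i$; the argument for $\Ls$ is dual. Since $e_ia=a$, it suffices to prove that $xa=ya$ implies $x=y$ for $x,y\in Ne_i$. This is clear if $x$ or $y$ is $0$. Otherwise $x$ and $y$ have the same length $l$, and their last terms lie in $G_i$.

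Let $h_0,\dots,h_{l+n-1}$ witness $xa=ya$ as in \eqref{tensor}. The last $n-1$ terms of $xa$ and $ya$ agree. Working backwards from $h_{l+n-1}=1$, we find that $h_{l+n-1},\dots,h_l$ all lie in the common kernel. We may then cancel $g_1$ from the $l$-th equation, and $h_0,\dots,h_{l-1},1$ witness $x=y$.
\end{proof}

We call a group \emph{recursively presented} if it has a presentation with a finite or countably infinite set of generators and a recursively enumerable set of relations. We use the following consequence of the Higman--Neumann--Neumann and Higman embedding theorems \cite[Sect.\ IV.3 and IV.7]{LS}. Every recursively presented group embeds in a finitely presented group, in such a way that a word for the image of the $n$-th generator is computable from $n$. (The first embedding, into a two-generator group, is given by explicit words, and the second is determined by two fixed words.)

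\begin{thm}\label{thm:pi2}
The set of finite bands $\cB$ for which $\ig{\cE_\cB}$ is abundant is $\Pi^0_2$-complete. In particular, it is undecidable whether $\ig{\cE}$ is abundant for a finite biordered set $\cE$.
\end{thm}

\begin{proof}
By the proof of Theorem \ref{thm:criterion}, condition (1) there is equivalent to the following: for all non-regular $\ol{e}\,\ol{f}$ and all words $v,w$ in the generators, $v\ol{e}\,\ol{f}=w\ol{e}\,\ol{f}$ implies $v\ol{e}=w\ol{e}$. Regularity of words is decidable \cite[Theorem 3.7]{DGR}, and equality is recursively enumerable. So this condition and its dual are $\Pi^0_2$.

Let $W_0,W_1,\dots$ be the standard enumeration of the recursively enumerable subsets of $\mathbb{N}=\{1,2,\dots\}$. The set $\{n:\ W_n=\mathbb{N}\}$ is $\Pi^0_2$-complete \cite{So}. Fix $n_0$ in this set, and put
$$
\Gamma_n=\pre{x_n,y_n}{[x_n,y_n^{-k}x_ny_n^k]=1\ \ (k\in W_n)}.
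$$
The normal closure of $x_n$ is the right-angled Artin group on the elements $y_n^{-i}x_ny_n^i$ $(i\in\mathbb{Z})$, in which two generators commute exactly when their indices differ by a member of $W_n$. So for $k\geq1$ the displayed relation holds in $\Gamma_n$ only if $k\in W_n$.

The free product of all the $\Gamma_n$ is recursively presented. Embed it in a fixed finitely presented group $G$, as above. Let $G_1,G_2$ be copies of $G$, and let $G_0$ be free of rank two. Let $\psi_1$ send the generators of $G_0$ to $x_n,y_n$, and let $\psi_2$ send them to $x_{n_0},y_{n_0}$. Then $\ker\psi_1=\ker\psi_2$ if and only if $W_n=\mathbb{N}$.

Lemma \ref{lem:band} yields a finite band $\cB_n$, computable from $n$. By Theorem \ref{thm:main}(ii) and Lemma \ref{lem:N}, $\ig{\cE_{\cB_n}}$ is abundant if and only if $W_n=\mathbb{N}$.
\end{proof}

\section{Application II: Sch\"utzenberger groups}
\label{sec:schutz}

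The \emph{Sch\"utzenberger group} of an element $c$ of a semigroup $S$ is the group of permutations of its $\H$-class $H_c$ induced by right multiplication by those $s\in S^1$ for which $cs\in H_c$. It acts freely and transitively on $H_c$. If $c\in eSe$, then $H_c\subseteq eSe$ and $s$ acts as $ese$ does. So this group is the same in $S$ and in $eSe$.

For finite $\cE$ the regular elements of $\ig{\cE}$ give only finitely many Sch\"utzenberger groups, namely the maximal subgroups, and these are finitely presented. The non-regular elements behave quite differently.

\begin{thm}\label{thm:schutz}
A group is a Sch\"utzenberger group of $\ig{\cE}$ for some finite $\cE$ if and only if it is recursively presented. Moreover, there is a single finite band $\cB$ such that $\ig{\cE_\cB}$ is abundant and has every recursively presented group among its Sch\"utzenberger groups.
\end{thm}

\begin{proof}
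Let $c$ be an element of a finitely presented semigroup. The set of words $w$ with $cw\H c$ is recursively enumerable. Take a generator $\gamma_w$ for each such word, and a relation $\gamma_w\gamma_{w'}=\gamma_{w''}$ whenever $cww'=cw''$. This is a recursive presentation of the Sch\"utzenberger group of $c$.

For the converse, let $\Gamma_0,\Gamma_1,\dots$ now be the groups given by an effective list of all recursive presentations. Embed their free product in a finitely presented group $G_0$, with computable words for the generators. The multiple HNN extension
$$
\pre{G_0,\ t_n\ (n\geq0)}{t_n\text{ commutes with }\Gamma_n\ \ (n\geq0)}
$$
is then recursively presented. By Britton's Lemma it satisfies $G_0\cap t_n^{-1}G_0t_n=\Gamma_n$. Embed it in a finitely presented group $G$. Let $G_1,G_2$ be copies of $G$, let $\psi_1,\psi_2$ be the inclusions of $G_0$, and put $N=N(\psi_1,\psi_2)$. By Lemmas \ref{lem:band} and \ref{lem:N} and Theorem \ref{thm:main}, there is a finite band $\cB$ such that $\ig{\cE_\cB}$ is abundant and has $N$ as a local submonoid.

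Consider $c=e_1\otimes t_n\otimes e_1\in N$, where $t_n$ is taken in $G_2$. By considering lengths, the $\R$-class of $c$ is $cG_1$ and its $\L$-class is $G_1c$. By \eqref{tensor}, for $g,g'\in G_1$ we have $cg=g'c$ if and only if $g,g'\in G_0$ and $g=t_n^{-1}g't_n$ in $G$. In particular, $cg=c$ only for $g=e_1$. Hence $H_c=c\,\Gamma_n$, and $\Gamma_n$ acts freely on this set by right multiplication. So the Sch\"utzenberger group of $c$ is $\Gamma_n$.
\end{proof}

We end with two questions that our results leave open. A local submonoid of $\ig{\cE}$ need not be generated by regular elements. For example, if $\cE$ consists of two idempotents $e,f$ that do not form a basic pair, then the local submonoid at $\ol{e}$ is the free monoid on $\ol{e}\,\ol{f}\,\ol{e}$. So Theorem \ref{thm:main} does not account for all local submonoids.

\begin{prb}
Characterise all local submonoids of free idempotent generated semigroups.
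\end{prb}

The second question asks for an analogue of Higman's embedding theorem to accompany Theorem \ref{thm:regular}.

\begin{prb}
Does every finitely generated, recursively presented chain of completely simple semigroups with finitely many idempotents embed in $\ig{\cE}$ for some finite $\cE$?
\end{prb}

\end{document}
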